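# Corrections to Scaling in the Staggered Six-Vertex Model: Exact Amplitudes for Arbitrary Staggering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the corrections to scaling of the staggered six-vertex model throughout its non-compact phase, $0<\gamma<\alpha<\pi-\gamma$. For the Bethe states which describe the continuum of primary fields, the terms of order $L^{-1}$, $L^{-2}$ and $L^{-2n}$, $n=\pi/\gamma-2$, are computed explicitly and the remainder is bounded. No properties of the Bethe roots are assumed. For the ground state solution this proves, except at isolated anisotropies, the exponent $\min(2,2n)$ conjectured by Frahm and Seel. Its extension to excited states fails: for $\alpha\neq\pi/2$ and $\gamma<2\pi/5$ their generic exponent is $1$.

## I. Introduction

The finite size spectrum of a critical spin chain determines its conformal field theory (CFT). The rate at which the conformal spectrum is approached reveals the irrelevant operators in the lattice Hamiltonian [1]. For the XXZ chain the amplitudes of these corrections were found by Lukyanov with field theoretical methods [2]. The conformal term itself has been derived rigorously from the Bethe equations [3].

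The staggered six-vertex model is more delicate, since its critical exponents form a continuum, related to the $SL(2,\mathbb R)/U(1)$ black hole [4–6]. Frahm and Seel [7] solved nonlinear integral equations (NLIEs) for this model numerically, at general anisotropy $\gamma$ and staggering $\alpha$. They conjectured that the correction to scaling of the ground state decays as $L^{-\delta}$, with
$$\delta=\min(2,\;2\pi/\gamma-4)$$
for every $\alpha$. They found their data for excited states to be consistent with the same law.

Bazhanov, Kotousov, Koval and Lukyanov [8,9] later described the scaling limit on the self-dual line $\alpha=\pi/2$ by an ordinary differential equation (ODE). On that line they expressed the $L^{-2}$ and $L^{-2n}$ corrections through local and dual nonlocal integrals of motion. Their formulae rest on field theoretical arguments and numerical checks. To our knowledge they have not been proved, and the amplitudes for $\alpha\ne\pi/2$ are unknown.

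In this paper we obtain the amplitudes for all $\gamma$ and $\alpha$, with proof. We use the ODE of Ref. [8] and the standard functional relations for its spectral determinant [10]. Deformed potentials for inhomogeneous chains appear in Ref. [11]. Closest in method are Refs. [12], where the potential is deformed to match lattice driving terms and the two Fermi points are coupled in a formal $1/L$ expansion, for a chain with a Lee–Yang limit. Here an additional difficulty is the zero mode responsible for the continuum. We control it by a positivity argument.

## II. The staggered six-vertex model

We use the conventions of Ref. [7] for $2L$ sites. The Bethe equations are
$$\left(\prod_\pm\frac{\sinh(\lambda_j\pm\frac{i\alpha}2+\frac{i\gamma}2)}{\sinh(\lambda_j\pm\frac{i\alpha}2-\frac{i\gamma}2)}\right)^{L}=\prod_{l\ne j}\frac{\sinh(\lambda_j-\lambda_l+i\gamma)}{\sinh(\lambda_j-\lambda_l-i\gamma)} .\tag{2.1}$$
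Energy and quasi-momentum are $E=\sum_j\epsilon_0(\lambda_j)$ and $K=\sum_jk_0(\lambda_j)$, with
$$\epsilon_0=\frac{4\sin\gamma\,(\cosh2\lambda\cos\alpha-\cos\gamma)}{\prod_\pm(\cosh2\lambda-\cos(\alpha\pm\gamma))},\qquad k_0=\log\frac{\cosh2\lambda-\cos(\alpha+\gamma)}{\cosh2\lambda-\cos(\alpha-\gamma)} .$$
We set
$$k=\frac\pi\gamma,\quad n=k-2,\quad v=\frac{2k}n,\quad\theta=\frac{\pi(\alpha-\gamma)}{\pi-2\gamma},\quad \ell=2L\sin\theta,\quad\Lambda=\log\ell,\quad\tau=\frac{\cos\theta}{\ell}.$$
Thus $0<\theta<\pi$, and $\tau$ vanishes on the self-dual line.

We consider $n_1$ real roots and $n_2$ roots with imaginary part $\pi/2$. Their Bethe numbers are consecutive and shifted by a vorticity $w\in\mathbb Z$, see (3.2). The quantum numbers are
$$m=L-n_1-n_2,\qquad \tilde m=n_1-n_2-L\Big(1-\frac{2\theta}\pi\Big),\qquad p=\frac{m+kw}2,\qquad\bar p=\frac{m-kw}2 .$$
The sign of $m$ is opposite to that in Ref. [7]. With the bulk densities $\varepsilon_\infty$ and $k_\infty$ given in Section III, the quantities of interest are
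$$\mathcal E=\frac{L}{2\pi v}(E-L\varepsilon_\infty),\qquad s_K=\frac n{4\pi}(K-Lk_\infty).$$

The amplitudes contain the constants
$$A_j=\frac{\sqrt\pi\,\Gamma(1+j/n)}{\Gamma(3/2+j/n)},\qquad A=A_1,\qquad g=\frac{A^2}{A_2},\qquad g_3=\frac{A^3}{A_3},$$
and the polynomials
$$\begin{aligned}
I_1&=\frac{p^2}k+\frac{s^2}n-\frac1{12},\qquad I_2=s\Big(p^2+\frac{3n+4}{3n}s^2-\frac{2n+3}{12}\Big),\\
I_3&=p^4+\frac{6k}np^2s^2+\frac{k(5n+6)}{n^2}s^4-\frac k2p^2-\frac{k(3n+4)}{2n}s^2-\frac{k(2n+3)(n-6)}{240},\\
Y&=\frac{2n+3}kI_3-k(n+1)\Big(I_1^2-\frac{I_1}6+\frac{2-6/k}{1440}\Big).
\end{aligned}\tag{2.2}$$
Up to normalization the $I_j$ are the eigenvalues of the local integrals of motion of Refs. [8,9].

We also need the Mellin transform of a product of Whittaker functions,
$$H(a)=\frac{\Gamma(\frac12+p-is)}{2\Gamma(1+2p)}\int_0^\infty z^{a-2}M_{is,p}(2z)W_{is,p}(2z)\,dz .\tag{2.3}$$
It converges for $0<a<1$ and continues to $\operatorname{Re}a>0$ with poles only at integers. We write $H=H(k)$. For $s=0$,
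$$H(a)=\frac{\Gamma(\frac a2)\Gamma(p+\frac a2)\Gamma(\frac{1-a}2)}{4\sqrt\pi\,\Gamma(1+p-\frac a2)} .$$

A bar means $p\to\bar p$, never complex conjugation, and $\langle f\rangle=f+\bar f$. The symbol $O^*(X)$ stands for $O(XL^r)$ for every $r>0$.

**Theorem.** *Fix $0<\gamma<\alpha<\pi-\gamma$, integers $m,w$ with $m\ge k|w|$, and $C>0$. For large $L$ and every allowed $\tilde m$ with $|\tilde m|\le C\log L$, the Bethe equations have a solution of the type described. There is a bounded real number $s$ such that, uniformly in $\tilde m$,*
$$\pi\tilde m=4s\log\frac{2^{k/n}\ell}{A}+2\big\langle\operatorname{Im}\log\Gamma(\tfrac12+p-is)\big\rangle-g\tau\langle\partial_sI_2\rangle+O^*(L^{-\delta}),\tag{2.4}$$
$$s_K=s-n\tau\langle I_1\rangle-\frac{g}{\ell^2}\langle I_2\rangle+O^*(L^{-1-\delta}),\tag{2.5}$$
$$\begin{aligned}\mathcal E={}&\langle I_1\rangle-\frac{2g\tau}n\langle I_2\rangle-\frac{g^2\tau^2}n\langle Y\rangle+\frac{g_3(4\cos^2\theta-1)}{2n\,\ell^2}\langle I_3\rangle\\&+\frac{4\pi\cot(\pi/n)}{\ell^2}I_1\bar I_1-\frac4\pi\sin(\pi n)\operatorname{Re}(H\bar H)\Big(\frac A\ell\Big)^{2n}+O^*\big(L^{-\min(3,\,1+2n,\,4n)}\big).\end{aligned}\tag{2.6}$$
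*The term with $I_1\bar I_1$ is omitted for $n\le\frac12$, and the term with $H\bar H$ for $n\ge2$. At $n=1$ their sum is replaced by its limit, which is finite.*

The terms without inverse powers of $\ell$ have the known form [4,7,8]. Our subject is the remaining ones. The proof occupies Sections III–V.

## III. Nonlinear integral equations

### A. The finite lattice

We use the counting function formalism [13]. Let $x_{aj}$, $a=1,2$, be $v$ times the real parts of the two types of roots. Put $\eta_1=1$, $\eta_2=-1$. For pairs of functions write $f_\pm=(f_1\pm f_2)/2$ and $f\cdot h=f_1h_1+f_2h_2$.

With $\phi(x,\beta)=2\arctan(\tanh(x/v)\cot\beta)$ define
$$P_1=\phi\big(x,\tfrac{\alpha-\gamma}2\big)-\phi\big(x,\tfrac{\alpha+\gamma}2\big),\qquad P_2=P_1|_{\alpha\to\pi-\alpha}.$$
The kernel has entries $\mathcal K_{11}=\mathcal K_{22}=\phi'(x,\gamma)/2\pi$ and $\mathcal K_{12}=\mathcal K_{21}=-\phi'(x,\frac\pi2-\gamma)/2\pi$. Their Fourier transforms are
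$$\hat{\mathcal K}_{11}=\frac{\sinh\pi\omega}{\sinh(\pi k\omega/n)},\qquad\hat{\mathcal K}_{12}=-\frac{\sinh(2\pi\omega/n)}{\sinh(\pi k\omega/n)} .\tag{3.1}$$
The entries $|\mathcal K|_{ab}=\eta_a\mathcal K_{ab}\eta_b$ are positive, even and comparable to $e^{-n|x|/k}$. Each row of $|\mathcal K|$ has total integral one.

Let $M_a(x)=2\pi\#\{j:x_{aj}<x\}-\pi n_a$. The logarithmic form of (2.1) for our states is
$$Z=LP+\mathcal K*M+2\pi w,\qquad Z_a(x_{aj})=2\pi\Big(j-\frac{n_a+1}2\Big).\tag{3.2}$$
The function $\sigma=Z-M$ jumps from $\pi$ to $-\pi$ at each root. Its limits are $\sigma_a(\infty)=4\gamma p$ and $\sigma_a(-\infty)=-4\gamma\bar p$.

A root of type $a$ has energy $-vP_a'$. Let $q_a$ be its contribution to $K$, and define
$$B_a(x)=\int_0^x\frac{\sin\theta\,dx'}{\cosh x'-\eta_a\cos\theta},\qquad\tilde q_a=-\eta_a\log(\cosh x-\eta_a\cos\theta).$$
Then $(1-\mathcal K)B=P$ and $(1-\mathcal K)\tilde q=q$. This follows from (3.1) and
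$$\widehat{P_1'}=4\pi\frac{\cosh((\pi-\theta+\frac\pi n)\omega)\sinh(\frac{\pi\omega}n)}{\sinh(\pi k\omega/n)},\qquad\widehat{B_1'}=2\pi\frac{\sinh((\pi-\theta)\omega)}{\sinh\pi\omega}.$$
Exchanging $\cosh$ and $\sinh$ in the $\theta$-dependent factors gives $\omega\hat q_1$ and $\omega\hat{\tilde q}_1$.

The bulk densities are $\varepsilon_\infty=-\frac v{2\pi}\int P'\cdot B'$ and $k_\infty=\frac1{2\pi}\int q\cdot B'$. Write sums over roots as integrals against $dM/2\pi$ and use $(1-\mathcal K)(M-LB)=2\pi w-\sigma$. This gives
$$\mathcal E=-\frac L{4\pi^2}\int B''\cdot\sigma\,dx,\qquad s_K=\frac n{8\pi^2}\int\tilde q\,'\cdot\sigma\,dx .\tag{3.3}$$

For $\zeta=Z-LB$, equation (3.2) becomes the NLIE $(1-\mathcal K)\zeta=2\pi w-\mathcal K*\sigma$. In the two channels the resolvent $\mathcal K/(1-\mathcal K)$ is
$$\hat G_\pm(\omega)=\tfrac12\big(\tanh^{\pm1}(\pi\omega/2)\coth(\pi\omega/n)-1\big).$$
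The only real singularity is the double pole of $\hat G_-$ at $0$. So the only tempered zero modes of $1-\mathcal K$ are linear functions in the minus channel.

The functions $G_\pm$ are smooth and even. For $x\to\infty$ and irrational $n$ the residues give
$$\begin{aligned}G_+&\simeq\frac1\pi\sum_{j=1,3,\dots}\cot\frac{\pi j}n\,e^{-jx}-\frac n{2\pi}\sum_{l\ge1}\tan\frac{\pi ln}2\,e^{-lnx},\\ G_-&\simeq-\frac{nx}{2\pi^2}+\frac1\pi\sum_{j=2,4,\dots}\cot\frac{\pi j}n\,e^{-jx}+\frac n{2\pi}\sum_{l\ge1}\cot\frac{\pi ln}2\,e^{-lnx}.\end{aligned}\tag{3.4}$$
For rational $n$, coinciding poles produce terms $xe^{-jx}$. Since $\zeta'$ vanishes at both infinities, the NLIE implies
$$\zeta_\pm'=-G_\pm'*\sigma_\pm,\qquad\int\sigma_-\,dx=0.\tag{3.5}$$

Near the right Fermi point we use $y=\Lambda-x$ and the counting function $\pi n_a-Z_a(\Lambda-y)$. Near the left one we use $y=\Lambda+x$ and $\pi n_a+Z_a(y-\Lambda)$. In both cases the roots lie at the levels $2\pi(j-\frac12)$. With $U_j=\sin j\theta/\sin\theta$, the driving term is
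$$L\big(B_a(\infty)-B_a(\Lambda-y)\big)=\sum_{j\ge1}\eta_a^{j-1}\frac{U_je^{jy}}{j\,\ell^{j-1}}=e^y+\tau\eta_ae^{2y}+\dots\tag{3.6}$$

### B. Oscillatory integrals

Consider smooth functions $Z_a(y)$ on $\mathbb R$ or on $y\le\Lambda+1$, bounded as $y\to-\infty$. Suppose that increasing sequences $y_{aj}$ are given with $Z_a(y_{aj})=2\pi(j-\frac12)$ and $Z_a'(y_{aj})>0$. Put
$$M_a=2\pi\#\{j:y_{aj}<y\},\qquad\sigma_a=Z_a-M_a,\qquad\rho_a=1-2\pi\sum_j\frac{\delta(y-y_{aj})}{Z_a'(y_{aj})}.$$
We call $Z$ *regular* if, beyond some $y_*$, one has $|\sigma_a|\le\pi$ and $Z_a'\ge ce^y$, and all derivatives of $Z_a$ are $O(e^y)$.

Test functions vanish at a finite upper endpoint, together with their derivatives. They are measured by
$$\|f\|=\int_{-\infty}^0|f|\,dy+\max_{l\le N}\sup_y\frac{|f^{(l)}(y)|}{1+e^{\beta y}},$$
where $\beta>0$ is arbitrary and $N$ is sufficiently large. A distribution is called $O(\epsilon)$ if its pairing with $f$ is $O(\epsilon\|f\|)$.

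**Lemma.** *Let $Z$ be regular.*

1. *The distributions $\sigma$ and $\rho$ are $O(1)$. On test functions supported in $y\ge y_0$, each of $\sigma$, $\rho$ and $\sigma^2-\pi^2/3$ decreases faster than any power of $e^{-y_0}$ as $y_0\to\infty$.*
2. *Let $\Delta$ and its derivatives be $O(\epsilon(1+e^{3y}))$, with $\epsilon$ small, and let $Z+\Delta$ obey derivative bounds as above. Then $Z+\Delta$ is regular, $\rho$ changes by $O(\epsilon)$, and $\sigma$ changes by $\rho\Delta+O(\epsilon^2)$.*

*Proof.* Split $f$ smoothly near $y_*$. The lower part meets finitely many simple roots, and the claims follow from the implicit function theorem.

On the upper part, $\sigma=2\sum_{l\ge1}(-1)^{l-1}\sin(lZ)/l$. The distributions $\rho=d\sigma/dZ$ and $\sigma^2-\pi^2/3$ have similar series without constant term. Each integration by parts gains a factor $O(1/(le^y))$, which proves 1. For 2, apply the same estimate to the first two $t$-derivatives along $Z+t\Delta$, $0\le t\le1$, and use Taylor's formula. ∎

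We can therefore define the moments
$$S_\pm(\beta)=-\frac1{2\pi^2}\int\sigma_\pm(y)e^{\beta y}dy .$$
We write $J_j=S_+(j)$ for odd $j$ and $J_j=S_-(j)$ for even $j$.

## IV. Solution at a Fermi point

We now solve the NLIE for the driving term $D_a=e^y+\tau\eta_ae^{2y}$, to first order in $\tau$. A dot denotes the coefficient of $\tau$.

**Proposition.** *For $k>2$, $p\ge0$ and real $s$ there is a regular solution of*
$$(1-\mathcal K)(Z-e^y)=-4\gamma p-\mathcal K*\sigma ,\tag{4.1}$$
*and a solution of $(1-\mathcal K)(\dot Z-\eta e^{2y})=-\mathcal K*\dot\sigma$ with $\dot\sigma=\rho\dot Z$. They have the following properties, locally uniformly in $s$.*

1. *The function $\Theta_a=\eta_a\partial_sZ_a$ is positive and satisfies $(1-|\mathcal K|)\Theta=-|\mathcal K|*(\rho\Theta)$.*
2. *As $y\to\infty$,*
$$Z_a\simeq e^y-\pi p+\eta_a(2sy+b),\qquad\dot Z_a\simeq\eta_a(e^{2y}+\dot b),\qquad\Theta_a\simeq2y+\partial_sb .$$
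*The remainders and their derivatives are $O(e^{-\beta y})$ for every $\beta<\min(1,n)$, and*
$$b=2s\log(2^{k/n}/A)+2\operatorname{Im}\log\Gamma(\tfrac12+p-is),\qquad\dot b=-g\,\partial_sI_2.\tag{4.2}$$
3. *The moments are*
$$J_0=-\frac sn,\quad J_1=I_1,\quad J_2=-\frac{gI_2}n,\quad J_3=\frac{g_3I_3}{4n},\quad\dot J_0=0,\quad\dot J_2=-\frac{g^2Y}{2n},\tag{4.3}$$
*and, for non-integer $n$,*
$$S_+(n)=-\frac{2A^n}{\pi n}\cos\frac{\pi n}2\operatorname{Re}H,\qquad S_-(n)=\frac{2A^n}{\pi n}\sin\frac{\pi n}2\operatorname{Im}H.\tag{4.4}$$

The rest of this section is the proof.

### A. The differential equation

Consider $\psi''(\xi)=V\psi(\xi)$ with
$$V=W-2sX+p^2-tf(X),\qquad W=e^{k\xi}-X^2,\qquad X=ue^\xi .$$
Here $f$ is a real polynomial of degree at most three with $f(0)=0$. We work modulo $t^2$, so this is a triangular pair of linear equations. At $t=0$ it is the ODE of Ref. [8].

Let $\psi$ be the solution behaving as $e^{p\xi}$ at $-\infty$. It equals $e^{p\xi}$ times an entire function of $X$ and $e^{k\xi}$. We call $u$ an eigenvalue if $\psi$ decays at $+\infty$.

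At $t=0$, multiplication by $\psi^*$ and integration show that an eigenvalue satisfies $a_2u^2+2sa_1u=a_0$, where
$$a_l=\int e^{l\xi}|\psi|^2\quad(l=1,2),\qquad a_0=\int\big(|\psi'|^2+(p^2+e^{k\xi})|\psi|^2\big).$$
Hence $u$ is real and non-zero. Moreover $2u(a_2u+sa_1)=a_2u^2+a_0>0$. Thus $\int\psi^2\partial_uV\neq0$, the eigenvalue is simple, and
$$\partial_su=-\frac{2a_1u^2}{a_2u^2+a_0}<0.\tag{4.5}$$
The same identity on a half-line shows that $\psi$ has no real zeros when $\operatorname{Im}u>0$.

Give $X$ degree one and $W$ degree two, and let $(\sqrt V)_{>0}$ be the part of positive degree in the expansion of $\sqrt V$. For $\operatorname{Im}u>0$ define
$$F(u)=\lim_{\xi\to\infty}\Big(\log\psi+\tfrac14\log V-\int_{-\infty}^\xi(\sqrt V)_{>0}\,d\xi'\Big).$$
This function is analytic in $u$, continuous in $(k,p,s)$, and has a real limit at $u=0$.

### B. Asymptotics

Put $z=-iX$ and $\mu=(-iu)^{-k}$, so that $W=z^2+\mu z^k$. Let $u$ lie in a closed subsector of the upper half-plane. Then $|W|$ is comparable to $|z|^2+e^{k\xi}$, and $\operatorname{Re}\sqrt W\ge c|W|^{1/2}$.

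On $|z|\le R$ the function $(-iu)^p\psi$ is analytic in $\mu$. At $\mu=t=0$ it is a positive multiple of $z^{-1/2}M_{is,p}(2z)$. Up to a positive factor this grows as
$$z^{-1/2}e^z(2z)^{-is}/\Gamma(\tfrac12+p-is).\tag{4.6}$$
For large fixed $R$ and small $\mu$, the solution is therefore dominant on $|z|\ge R$. The WKB estimate along the progressive real $\xi$-axis [14] gives
$$\psi'/\psi=\sum_{j<N}\Psi_j+O(|W|^{-N/2}).\tag{4.7}$$
Here $\Psi_j$ is a finite sum of monomials $X^aW^{-c}$ of degree $-j$.

The terms of positive degree are subtracted in $F$. Those of negative degree have bounded integrals, and those of degree zero contribute logarithms. Thus
$$F=O(\log|u|)\quad\text{as }u\to\infty,\text{ locally uniformly in }(k,p,s).\tag{4.8}$$

For irrational $k$ we need the full expansion. At a given $z$, estimate (4.7) remains true when $\mu$ is replaced by any point within distance $c|z|^{-n}$ of the segment $[0,\mu]$. By Cauchy's inequality, the $l$-th $\mu$-derivative of the remainder is $O(|z|^{ln-N})$. Its integral therefore has a Taylor expansion in $\mu$ to any order below $N/n$.

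The integral of a monomial over $|z|\ge R$ is a power series in $\mu$ plus a complete Beta integral. For $j\ne0$, in the sense of finite parts,
$$\int X^{2l+1-j}W^{-l-1/2}d\xi=i^{1-j}\mathcal N_j\mu^{j/n}\,(-1)^l\frac{(\frac12+\frac jn)_l}{(\frac12)_l},\qquad\mathcal N_j=\frac{\Gamma(-\frac jn)\Gamma(\frac12+\frac jn)}{n\sqrt\pi}.$$
The terms with integer powers of $W$ are total derivatives.

Let $c_j$ be obtained from the other terms of $\Psi_j$ by the substitution
$$X^{2l+1-j}W^{-l-1/2}\mapsto(-1)^l(\tfrac12+\tfrac jn)_l/(\tfrac12)_l .\tag{4.9}$$
Put $\Pi=\sum_{j=-2,-1}i^{1-j}\mathcal N_jc_j\mu^{j/n}$ and $\log Q=F+\Pi$. We have shown that
$$\log Q\simeq\sum_{j\ge-2,\ j\ne0}i^{1-j}\mathcal N_jc_j\mu^{j/n}+\Big(\frac{ikc_0}n-p\Big)\log(-iu)+\sum_{l\ge0}H_l\mu^l .\tag{4.10}$$

At $t=0$, combine (4.6) with $\int_z^\infty W^{-1/2}dz'=\frac1n\log(4/(\mu z^n))+O(\mu)$. This gives
$$H_0=-is\tfrac kn\log2-\log\Gamma(\tfrac12+p-is)+\text{a real constant}.$$
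By first order perturbation theory, $H_1$ is the finite part of the integral of $z^k$ against the diagonal Green function of the Whittaker equation. That is (2.3), so $H_1=H$.

To compute the $c_j$ we may drop total derivatives. To the order needed, the WKB series is then
$$V^{1/2}+\frac{V''}{48V^{3/2}}+\frac{V''''}{768V^{5/2}}-\frac{7V''^2}{1536V^{7/2}} .$$
For $f=X^3$ one has $V^{(l)}=k^lW+(k^l-2^l)X^2-2sX-3^ltX^3$, $l\geq1$. Expanding by degree and applying (4.9), we find at $t=0$
$$c_{-1}=-\frac nk,\quad c_0=-s,\quad c_1=\frac k2I_1,\quad c_2=-\frac{n+4}{2n}I_2,\quad c_3=\frac{n+6}{8n}I_3 .\tag{4.11}$$
The coefficients $c_j^t$ of $t$ are
$$c^t_{-2}=-\frac12,\qquad c^t_{-1}=\frac{(n-2)s}{2n},\qquad c^t_0=-\frac14\Big(p^2+3s^2-\frac14\Big),$$
$$\begin{aligned}c_2^t=-\frac{(n+4)(3n+4)}{16n^2}\Big(&p^4+\frac{2(5n+4)}np^2s^2+\frac{(5n+4)(7n+4)}{3n^2}s^4-\frac{2n+7}6p^2\\&-\frac{(2n+5)(5n+4)}{6n}s^2-\frac{4n^3+4n^2-100n-133}{720}\Big).\end{aligned}$$

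Adding multiples of $X$ and $X^2$ to $f$ shifts $s$ and rescales $u$. We choose them so that $c_{-1}$ and $c_0$ do not depend on $t$, and call the result $f_*$. For $f_*$ the coefficient of $t$ in $c_2$ is
$$c_2^t+2\frac{c_{-1}^t}{c_{-1}}c_2+c_0^t\,\partial_sc_2=-\frac{(n+4)^2}{16n^2}\,Y .\tag{4.12}$$

### C. Bethe numbers

Let $k$ be irrational. The expansion of $\sqrt V$ in exponentials at $\xi\to+\infty$ then has no constant term. Let $\Omega$ be the primitive of its growing terms, a polynomial in $u$.

There is a solution $\chi\simeq V^{-1/4}e^{-\Omega}$ in $|\operatorname{Im}\xi|<3\gamma$, and $Q=\frac12(\chi\psi'-\chi'\psi)$. Hence $Q$ is real and entire, and its zeros are the eigenvalues. It has finite order, by WKB for $\xi\ge C\log|u|$ and Gronwall's inequality below that point.

The maps $(\xi,u)\to(\xi\pm2i\gamma,ue^{\mp2i\gamma})$ preserve $V$ and multiply $\psi$ by $e^{\pm2i\gamma p}$. They turn $\chi$ into solutions $\chi_\pm\simeq\mp iV^{-1/4}e^{\Omega}$, whose Wronskians with $\chi$ are $\mp2i$. So $\chi_++\chi_-$ is proportional to $\chi$. At an eigenvalue it follows that
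$$e^{2i\gamma p}Q(ue^{2i\gamma})+e^{-2i\gamma p}Q(ue^{-2i\gamma})=0 .$$

Define
$$Z_a(y)=-4\gamma p-2\eta_a\operatorname{Im}\log Q(\eta_a|u|e^{2i\eta_a\gamma}),\qquad e^y=A|u|^{k/n}.$$
Then $e^{iZ_a}=-1$ at the points $y_{aj}$ belonging to the eigenvalues of sign $\eta_a$. The $j$-th term of (4.10) contributes to $Z_a$
$$-2\eta_a^{j-1}\mathcal N_jc_j\cos(\pi j/n)A^je^{-jy}.\tag{4.13}$$
It takes the same value if $\log Q$ is evaluated at $\eta_a|u|+i0$ instead.

In particular, for $f=f_*$ the function $\Pi$ contributes
$$D_a=e^y+\tau\eta_ae^{2y},\qquad\tau=\frac{(n+4)\,t}{4ng}.\tag{4.14}$$
For $f=2X$, which generates $\partial_s$, it contributes $e^y$. Both $D$ and $F$ are continuous in $k$. Therefore $Z$ and the relation $e^{iZ_a(y_{aj})}=-1$ extend to rational $k$.

Now vary $(k,p,s)$ along a path. The simple eigenvalues move continuously, and $Z_a(y_{aj})$ stays constant. By (4.8), $Z=e^y+O(y)$, so no eigenvalue can escape to infinity or arrive from it.

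At $k=4$, $s=t=0$ the ODE is the radial harmonic oscillator, with $u_j^2=4j-2+2p$. There $F$ is real on the imaginary axis, so $Z_a=\pi u^2/2-\pi p$. Consequently
$$Z_a(y_{aj})=2\pi(j-\tfrac12)$$
for all parameters. The derivative bounds at large $y$ follow from (4.8) and Cauchy's inequality.

### D. The integral equation and the moments

For irrational $k$, the boundary values of $F$ satisfy $-2\eta_a\operatorname{Im}F(\eta_a|u|+i0)=M_a-D_a$. At $t=0$ this is $O(y)$ for large $y$. At order $t$ it is $O(y)$ plus the distribution $-\rho\,\partial_tZ$, to which the Lemma applies at large $y$.

Let $\Phi$ be the Cauchy integral, subtracted once at $u=0$, with the same imaginary part on the real axis as $F$. By reflection, $F-\Phi$ is entire. It has finite order, because $Q$ does and $\Phi$ is bounded by powers of $|u|$ and $1/|\operatorname{Im}u|$. It is $O(\log^2|u|)$ outside arbitrarily thin sectors about the real axis. By the Phragmén–Lindelöf theorem it is constant.

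Thus $\operatorname{Im}F$ is the Poisson integral of its boundary values. In the variable $y$ the half-plane is a strip of height $\pi k/n$, and the entries of $|\mathcal K|$ are its Poisson kernels at height $2\pi/n$. Hence
$$Z=D-4\gamma p+\mathcal K*(M-D).$$
This is (4.1) together with its linearizations. By (4.8) and continuity it also holds for rational $k$.

For $f=2X$ we obtain $\Theta=|\mathcal K|*(\eta\,\partial_sM)$. By (4.5), $\eta_a\partial_sy_{aj}<0$, so $\eta\,\partial_sM$ is a positive measure and $\Theta>0$. The identity $Z_a'(y_{aj})\,\partial_sy_{aj}=-\partial_sZ_a(y_{aj})$ now gives $Z_a'(y_{aj})>0$ for every $j$. This proves regularity and statement 1.

Invert $1-\mathcal K$ and use $Z_-(-\infty)=0$. For $\zeta=Z-D$ this gives
$$\zeta_+=-\pi p-G_+*\sigma_+,\qquad\zeta_-=-G_-*\sigma_-+n\big(S_-'(0)-J_0y\big).\tag{4.15}$$
By the Lemma we may insert (3.4). The linear part of $\zeta_-$ is $2n(S_-'(0)-J_0y)$. A term $ce^{-\beta x}$ of $G_\pm$ contributes $2\pi^2cS_\pm(\beta)e^{-\beta y}$. This proves the remainder bounds in statement 2.

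For irrational $k$, comparison with (4.10) and (4.13) yields $b$ and
$$J_j=\frac{2A^jc_j}{(n+2j)A_j},\qquad j\ge0 .$$
Together with (4.11), (4.12) and (4.14) this is (4.3).

The term $H\mu$ contributes $2A^ne^{-ny}\sin\frac{\pi n}2\operatorname{Re}H$ to $\zeta_+$ and $2A^ne^{-ny}\cos\frac{\pi n}2\operatorname{Im}H$ to $\zeta_-$. This gives (4.4). The moments are continuous in $k$, so the formulae extend to rational $k$.

Finally, $\int\partial_s\sigma\cdot\dot Z=\int\dot\sigma\cdot\partial_sZ$, because both sides equal $\int\rho\,\partial_sZ\cdot\dot Z$. Insert (4.15) and $b=2nS_-'(0)$. The terms with $G_\pm$ cancel by symmetry, leaving
$$\partial_sJ_2-\frac{\dot b}{2n}=\frac{\dot b}{2n}.$$
So $\dot b=n\,\partial_sJ_2=-g\,\partial_sI_2$. ∎

## V. Analysis of the finite size spectrum

### A. An approximate solution

Choose a bounded $s_0$ with $\pi\tilde m=4s_0\Lambda+\langle b+\tau\dot b\rangle$. This is possible for large $L$. Until Section V.C the functions of the Proposition are taken at $s=s_0$ and marked by a superscript $e$ where needed.

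Let $T$ be $Z^e+\tau\dot Z$ minus its asymptote from statement 2. Put $b_*=\frac12(\bar b+\tau\dot{\bar b}-b-\tau\dot b)$ and
$$Z^0_a(x)=LB_a(x)+\frac{\pi kw}2+\eta_a(2s_0x+b_*)-T_a(\Lambda-x)+\bar T_a(\Lambda+x).$$
We have $\pi n_a-LB_a(\infty)=\pi(\eta_a\tilde m-m)/2$. By (3.6) and the choice of $s_0$, for $y\le\Lambda+1$,
$$\pi n_a-Z_a^0(\Lambda-y)=Z_a^e+\tau\dot Z_a+O^*\big(L^{-\delta}(1+e^{3y})\big).\tag{5.1}$$
This holds with all derivatives, and similarly on the left. The bounds required in the Lemma hold because $LB_a'$ is comparable to $e^{\Lambda-|x|}$.

The two sets of roots agree on $|x|\le1$. They therefore define exactly $n_a$ points $x^0_{aj}$ at the levels (3.2), with associated $M^0$, $\sigma^0$ and $\rho^0$.

Let $\varrho=LP+\mathcal K*M^0+2\pi w-Z^0$ be the residual. Since $(1-\mathcal K)T=-\mathcal K*(\sigma^e+\tau\dot\sigma)$,
$$\varrho=-\mathcal K*\Big(\sigma^0(x)+(\sigma^e+\tau\dot\sigma)(\Lambda-x)-(\bar\sigma^e+\tau\dot{\bar\sigma})(\Lambda+x)\Big).$$
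Fix a smooth step $\vartheta$ with $\vartheta(x)=1$ for $x\ge1$ and $\vartheta(x)+\vartheta(-x)=1$. Split the convolution with $\vartheta$, and apply the Lemma to (5.1) with $\epsilon=O^*(L^{-1}+L^{-\delta})$. It follows that $\varrho$ and all its derivatives are $O^*(L^{-\delta})$, uniformly on $\mathbb R$.

### B. Existence of the Bethe roots

Write $x_{aj}=x_{aj}^0-d_{aj}/Z_a^{0\prime}(x_{aj}^0)$. In the supremum norm the Bethe equations become
$$(1-\mathsf K)d=\varrho+O\big(\|d\|^2+\|\varrho'\|\,\|d\|\big),\qquad\mathsf K_{aj,bl}=\frac{2\pi\mathcal K_{ab}(x^0_{aj}-x^0_{bl})}{Z_b^{0\prime}(x^0_{bl})},\tag{5.2}$$
with the corresponding Lipschitz bound on the remainder. The constants do not depend on $L$. Indeed, $Z^{0\prime\prime}/(Z^{0\prime})^2$ is bounded near the roots, and their spacing is comparable to $1/Z^{0\prime}$.

We claim that
$$\|(1-\mathsf K)^{-1}\|=O^*(1).\tag{5.3}$$
Conjugation by $\eta$ turns $\mathsf K$ into the positive matrix $|\mathsf K|$. Positivity of this kind was used for exact quantization in Ref. [15]. Here the row sums tend to one in the bulk, so we construct a supersolution.

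Fix a small $r>0$. Choose a smooth concave function $\kappa$ with bounded derivatives such that:

- $\kappa$ equals the linear asymptote of $\Theta(\Lambda-x)$ for $x\ge(1-r)\Lambda$;
- $\kappa$ equals that of $\bar\Theta(\Lambda+x)$ for $x\le-(1-r)\Lambda$;
- $\kappa''\le-c/\Lambda$ for $|x|\le(1-2r)\Lambda$.

Let $\Theta^\flat$ be $\Theta$ minus its asymptote, and put
$$\mathcal U_a(x)=\kappa(x)+\Theta_a^\flat(\Lambda-x)+\bar\Theta_a^\flat(\Lambda+x).$$
By statements 1 and 2, $0<\mathcal U\le C\Lambda$ at all roots. By statement 1, the vector $(1-|\mathsf K|)\,\mathcal U$ consists of the values at the roots of
$$(1-|\mathcal K|)\kappa+|\mathcal K|*\Big(\rho^0\mathcal U-(\rho^e\Theta)(\Lambda-x)-(\bar\rho^e\bar\Theta)(\Lambda+x)\Big).$$

On the right half-line, $\mathcal U-\Theta$ is the sum of a function supported in $y\ge r\Lambda$ and a term $O^*(L^{-\delta}(1+e^y))$. The same holds on the left. By the Lemma the second term above is therefore $O^*(L^{-1}+L^{-\delta})$.

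The first term equals
$$\int_0^\infty(|\mathcal K|_{11}+|\mathcal K|_{12})(x')\,\big(2\kappa(x)-\kappa(x+x')-\kappa(x-x')\big)\,dx' .$$
Its integrand is non-negative. Every root lies within $2r\Lambda+C$ of the region where $\kappa''\le-c/\Lambda$, so the integral is at least $cL^{-3r}$.

For small $r$ we conclude that $(1-|\mathsf K|)\,\mathcal U\ge c'L^{-3r}$. The Neumann series then converges, with norm at most $C\Lambda L^{3r}$. This proves (5.3).

By (5.3), equation (5.2) is a contraction and has a solution $d=O^*(L^{-\delta})$. The roots are distinct and the Jacobian of the Bethe equations is non-zero. By the Gaudin–Korepin formula [16] the Bethe vector does not vanish.

The exact counting function differs from $Z^0$ by $O^*(L^{-\delta})$, with all derivatives. It therefore also satisfies (5.1).

### C. A sum rule

For the exact solution define
$$S^L_\pm(\beta)=\frac1{2\pi^2}\int\vartheta\,\sigma_\pm e^{\beta(\Lambda-x)}dx,\qquad\bar S^L_\pm(\beta)=-\frac1{2\pi^2}\int(1-\vartheta)\,\sigma_\pm e^{\beta(\Lambda+x)}dx,$$
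and $J_j^L$, $\bar J_j^L$ accordingly. The Lemma gives
$$S_\pm^L(\beta)=S_\pm(\beta)+\tau\dot S_\pm(\beta)+O^*(L^{-\delta}),\qquad\operatorname{Re}\beta>0.\tag{5.4}$$
This also holds for $J_0^L$. Indeed, $\sigma_-=O(Le^{ny/k})$ as $y\to-\infty$, so the integral can be cut off at $y=-C\Lambda$.

By (3.5), $J_0^L=\bar J_0^L$. We define the number $s$ of the Theorem by
$$s=-nJ_0^L=s_0+O^*(L^{-\delta}).$$
Equation (2.4) now follows from the choice of $s_0$ and (4.2). Expanding $B''$ and $\tilde q\,'$ in (3.3) gives
$$\mathcal E=\sum_{j=1}^3\frac{jU_j}{\ell^{j-1}}\langle J_j^L\rangle+O(L^{-3}),\qquad s_K=s-n\sum_{j=1}^2\frac{\cos j\theta}{\ell^j}\langle J_j^L\rangle+O(L^{-3}).\tag{5.5}$$

Estimate (5.4) is not accurate enough for $J_1^L$. We use instead a finite size version of the dilogarithm identity, compare Refs. [12,13]. Insert $LB'=Z'-\zeta'$ into
$$\frac L{4\pi^2}\int\vartheta\,B'\cdot\sigma\,dx=\sum_{j=1}^3\frac{U_j}{\ell^{j-1}}J_j^L+O(L^{-3}).$$
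The function $\sigma_a^2$ is continuous at the roots. Hence, up to terms smaller than any power of $1/L$,
$$\int\vartheta Z_a'\sigma_a\,dx=\tfrac12\sigma_a(\infty)^2-\tfrac12\int\vartheta'\sigma_a^2\,dx=8\gamma^2p^2-\frac{\pi^2}6 .$$

By (3.5), the other integral is $2\sum_\pm\int\vartheta\sigma_\pm\,(G_\pm'*\sigma_\pm)$. Split the second factor $\sigma_\pm$ with $\vartheta$. The part containing $\vartheta$ twice vanishes in the minus channel, because $G_-'$ is odd. In the plus channel it leaves the boundary term $\hat G_+(0)(4\gamma p)^2$, where $\hat G_+(0)=(k-4)/4$. Therefore
$$\sum_{j=1}^3\frac{U_j}{\ell^{j-1}}J_j^L=\frac{p^2}k-\frac1{12}+\mathcal X+O(L^{-3}),\tag{5.6}$$
$$\mathcal X=\frac1{2\pi^2}\sum_\pm\iint\vartheta(x)\sigma_\pm(x)\,G_\pm'(x-x')\,\vartheta(-x')\sigma_\pm(x')\,dx\,dx' .$$
The left Fermi point obeys the same relation with $\bar p$ and the same $\mathcal X$.

In $\mathcal X$ one has $x-x'=2\Lambda-y-y'\ge-2$. Insert (3.4), keeping the exponents below $\delta$. By the Lemma, applied in both variables, the remainder contributes $O^*(L^{-2\delta})$.

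The linear term of $G_-$ contributes exactly $s^2/n$. A term $ce^{-\beta x}$ contributes $2\pi^2\beta c\,S^L_\pm(\beta)\bar S^L_\pm(\beta)\ell^{-2\beta}$. The exponents kept are $\beta=1$ if $n>\frac12$, and $\beta=n$ if $n<2$. With (5.4), (4.3) and (4.4) we get
$$\mathcal X=\frac{s^2}n+\frac{2\pi\cot(\pi/n)}{\ell^2}I_1\bar I_1-\frac2\pi\sin(\pi n)\operatorname{Re}(H\bar H)\Big(\frac A\ell\Big)^{2n}+O^*(L^{-1-\delta}+L^{-2\delta}).\tag{5.7}$$

At $n=1$ the two poles merge. Their joint contribution is a contour integral about $\beta=1$. After the replacement (5.4) it is continuous in $n$, which justifies the limit prescribed in the Theorem.

Eliminating $J_1^L$ between (5.5) and (5.6) gives
$$\mathcal E=\Big\langle\frac{p^2}k-\frac1{12}\Big\rangle+2\mathcal X+2\tau\langle J_2^L\rangle+\frac{2U_3}{\ell^2}\langle J_3^L\rangle+O(L^{-3}).$$
Equations (5.4), (4.3) and (5.7) turn this into (2.6), since $U_3=4\cos^2\theta-1$ and $\min(1+\delta,2\delta)=\min(3,1+2n,4n)$.

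Likewise (5.6) gives $J_1^L=I_1-2\tau J_2+O^*(L^{-\delta})$. Inserting this into the second equation of (5.5) yields (2.5). The Theorem is proved. ∎

## VI. Corrections to scaling

### A. The ground state

Let $L\theta/\pi$ be an integer and $m=w=\tilde m=0$. This is the ground state configuration of Refs. [6,7]. Equation (2.4) gives
$$s=-\frac{g(2n+3)\,\tau}{24\Lambda_*}+O^*(L^{-\delta}),\qquad\Lambda_*=\log\frac{2^{k/n}\ell}A-\frac{\Gamma'(1/2)}{\Gamma(1/2)} .$$
With the conventions and the remainder of (2.6), the correction $R_0=\mathcal E+\frac16$ is
$$R_0\simeq\frac1{\ell^2}\left(\mathcal A+\cos^2\theta\,\frac{g^2(2n+3)^2}{288n}\Big(\frac1{\Lambda_*^2}-\frac4{\Lambda_*}\Big)\right)+\mathcal B\Big(\frac A\ell\Big)^{2n},\tag{6.1}$$
where
$$\mathcal A=\frac\pi{36}\cot\frac\pi n+(1-4\cos^2\theta)\frac{g_3k(2n+3)(n-6)}{240n}+\cos^2\theta\,\frac{g^2(12n^3-20n^2-144n-133)}{360n},$$
$$\mathcal B=-\frac{\sin\pi n}{4\pi^2}\,\frac{\Gamma(1+\frac n2)^4\,\Gamma(-\frac{n+1}2)^2}{\Gamma(-\frac n2)^2}.$$

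There are three cases.

- For $\gamma>\pi/3$ we have $\mathcal B<0$. The exponent is $2\pi/\gamma-4$ for every staggering.
- For $\gamma<\pi/3$ the exponent is $2$ unless $\mathcal A=0$. The zeros are isolated, since $\mathcal A$ is analytic for $n>1$ and diverges as $n\to1$.
- For $\gamma=\pi/3$ the poles of $\mathcal A$ and $\mathcal B$ cancel, and $R_0\sim-\log L/(72L^2\sin^2\theta)$.

This proves the ground state conjecture of Ref. [7], apart from the logarithm at $\gamma=\pi/3$ and the zeros of $\mathcal A$.

Such zeros do occur. From $A_j=\int_0^1x^{j/n}(1-x)^{-1/2}dx$ and Chebyshev's integral inequality we have
$$g>A>\frac{2n}{n+1},\qquad g_3>A^2 .\tag{6.2}$$
On the self-dual line this gives $\mathcal A<0$ at $n=5$, while $\mathcal A>0$ at $n=6$. The amplitude therefore vanishes for some $\pi/8<\gamma<\pi/7$. This lies inside the interval from $0.1\pi$ to $0.15\pi$ in which Frahm and Seel observed a sign change.

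As a check, at $\gamma=\pi/4$, $\alpha=\pi/2$ the ground state equations decouple and give $E=-8/\sin(\pi/L)$. Hence $R_0\sim-7\pi^2/(360L^2)$. Formula (6.1) reproduces this, with $g_3=\pi^2/3$ and $\ell=2L$.

### B. States in the continuum

In Ref. [7] the conformal weights are evaluated at the quasi-momentum number $s_K$. The correction is then $R=\mathcal E-\langle I_1\rangle|_{s=s_K}$. Equations (2.5) and (2.6) give
$$R=\frac{\cot\theta}L\Big(2s\langle I_1\rangle-\frac gn\langle I_2\rangle\Big)+O^*(L^{-\delta}).\tag{6.3}$$
The bracket is an odd cubic polynomial in $s$. Its leading coefficient is $2(6n-g(3n+4))/(3n^2)$, which is negative by (6.2).

Now let $\alpha\ne\pi/2$ and $\gamma<2\pi/5$, so that $\delta>1$. Along any sequence of these states for which $s$ converges, $R$ is of exact order $1/L$, apart from at most three limiting values of $s$. The exponent of the excited states thus depends on the staggering.

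The same term dominates for $m=w=0$ and fixed $\tilde m\ne0$, where $s\sim\pi\tilde m/(4\log L)$:
$$R\sim\frac{g(2n+3)-2n}{24n}\,\frac{\pi\tilde m\cot\theta}{L\log L}.$$
The first factor is positive by (6.2).

The staggering also enters the length scale in the density of states. By (2.4), the quantity $L_0$ of Ref. [7] equals $A/(2^{1+k/n}\sin\theta)$, so it is not a function of $\gamma$ alone.

## VII. Discussion

We have derived the leading corrections to scaling of the staggered six-vertex model from its Bethe equations, for all anisotropies and staggerings in the non-compact phase. On the self-dual line the result proves, for the states considered, the structure proposed in Ref. [8].

The power $L^{-2n}$ comes from the pole of the resolvent at $\omega=in$, which couples the two Fermi points. For $n<2$, $n\ne1$ and fixed $s$ it carries no logarithm. The continuum of perturbing fields suggested in Ref. [7] is therefore not needed to account for it.

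Away from the self-dual line, two further terms appear in (2.6). The first is proportional to $I_2$, which at $\alpha=\pi/2$ appears in the difference of the two one-row Hamiltonians [8] but not in the energy. We interpret it as a perturbation by the $\mathbb Z_2$-odd current of dimension three.

The second is proportional to $Y$. The bracket in its definition (2.2) has the form of the zero mode of the squared stress tensor at central charge $2-6/k$. This is the value proposed in Ref. [9] for the chiral algebra of the lattice model. These operator identifications are interpretations and play no role in the proof.

The Theorem concerns Bethe states with consecutive Bethe numbers and $m\ge k|w|$. We have not shown that the configuration of Section VI.A gives the lowest eigenvalue; that identification is taken from Refs. [6,7]. Descendants and discrete states can involve complex roots, for which the positivity argument of Section V.B would have to be replaced.
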